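\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calv}{{\mathcal V}}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calj}{{\mathcal J}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\frsw}{\mathfrak{sw}}

\title{Duality for topological Poincar\'e series via weighted cubes}
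\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a normal surface singularity with rational homology sphere link.
L\'aszl\'o, Nagy and N\'emethi proved that the periodic constant of each
equivariant part of its topological Poincar\'e series, reduced to any set of
variables, is a finite sum of coefficients of the `dual' part.

We give a short, self-contained proof of this theorem. It uses no Ehrhart
theory, reciprocity law or chamber decomposition. We write the quasipolynomial
of the series as a signed sum of weights of cubes, visibly symmetric under
$x\mapsto Z_K-x$. A single cancellation shows that it equals the counting
function both deep in the Lipman cone and at the dual point.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $M$ be the link of a complex normal surface singularity, and suppose that it
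is a rational homology sphere. A resolution graph, with vertex set $\calv$,
determines a multivariable series $Z(\bt)=\sum_{h\in H}Z_h(\bt)$, where
$H=H_1(M,\Z)$. Keep only the variables indexed by a non-empty subset
$\cali\subset\calv$. The truncated sums $Q_{h,\cali}$ of the coefficients of
$Z_h(\bt_\cali)$ are eventually given by a quasipolynomial, whose value at the
origin is the `periodic constant'. For $\cali=\calv$ this number is, up to sign,
a normalized Seiberg--Witten invariant of $M$ \cite{NJEMS}.

The definition is asymptotic. Nevertheless, the main theorem of L\'aszl\'o, Nagy
and N\'emethi \cite[Theorem 4.4.1]{LNNdual} computes the periodic constant by one
finite sum:
\begin{equation}\label{eq:intro}
\mathrm{pc}(Z_h(\bt_\cali))=Q_{[Z_K]-h,\cali}(Z_K-r_h).
\end{equation}
Here $Z_K$ is the anticanonical cycle and $r_h$ is the representative of $h$ with
coordinates in $[0,1)$. The theorem also contains the same identity for a second,
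`modified', truncation.

\subsection{}
The proof in \cite{LNNdual} rests on three substantial inputs. The first is the
equivariant multivariable Ehrhart theory of \cite{LN}, with the chamber
decomposition of \cite{SzV}. The second is the Ehrhart--Macdonald--Stanley
reciprocity in that setting. The third comes from \cite{LSz}: most poles of the
zeta function cancel under reduction, and as a result the interior of the
projected Lipman cone lies in one chamber. The later twisted version of
\eqref{eq:intro} in \cite{CLMN} takes the same route, and we know of no other
proof of the general statement. This leaves the following.

\vspace{2mm}

{\bf Problem:} {\em Derive the duality directly from the intersection form of the
graph.}

\subsection{}
We solve it by exhibiting the quasipolynomial. Let $L$ be the lattice of the graph
and $L_{\calv\setminus\cali}$ the sublattice spanned by the vertices outside
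$\cali$. Give each unit cube, as weight, the maximum of the Riemann--Roch function
$\chi$ on its vertices, and write $\eu$ for the signed sum of the weights in a large
rectangle. We show that
\begin{equation}\label{eq:intro2}
Q_{[x],\cali}(x)=\eu(x+L)-\eu(x+L_{\calv\setminus\cali})
\end{equation}
whenever $x$ is obtained by rounding down a point of the real Lipman cone shifted
by $Z_K$. This range includes all $x$ deep in the cone, and also $x=Z_K-r_h$.

The right hand side of \eqref{eq:intro2} is a quasipolynomial because $\chi$ is
quadratic. It takes the same value at $r_h$ and at $Z_K-r_h$ because
$\chi(Z_K-x)=\chi(x)$. These two values are the two sides of \eqref{eq:intro}.

This proves both parts of the theorem, for every $h$ and $\cali$, including the
existence of the periodic constants. None of the three inputs above is used. In
particular, the auxiliary result on general rational functions in
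\cite[\S3]{LNNdual} is bypassed, not reproved.

\subsection{}
The weighted cubes belong to N\'emethi's lattice cohomology \cite{NLC}, although
no cohomology will appear here, and our method is an extension of the one in
\cite{NJEMS}. Lemma \ref{lem:coeff} is taken from there, together with its proof
by removing end--vertices, which we repeat in short form. The cancellation in
Lemma \ref{lem:cancel} is used in \cite{NLC,NJEMS} and goes back to the computation
sequences of Laufer \cite{Lau}. Our rounding hypothesis imitates the one in the
Kawamata--Viehweg vanishing theorem. The symmetry of $\eu$, and \eqref{eq:intro2}
for $\cali=\calv$ and $x$ in the shifted open cone, are also in \cite{NJEMS}.
Cubes were applied to certain reduced series in \cite{LNRed}.

For arbitrary $\cali$ and {\em sufficiently deep} $x$, formula \eqref{eq:intro2} is
equivalent, by \cite{NJEMS}, to the surgery formula of \cite{LNN}, which is proved
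there through convexity and surgery properties of the modified counting functions.
The last section of \cite{LNN} discusses symmetries and dualities for numerically
Gorenstein graphs, and we claim no priority for the use of cubes in that case.
What we add is a direct proof of \eqref{eq:intro2}, for all graphs and all $\cali$,
on a range large enough to contain $Z_K-r_h$.

\subsection{}
Section \ref{s:prel} fixes the notation. Section \ref{s:cubes} proves two lemmas
on cubes and defines $\eu$. The duality is proved in Section \ref{s:dual}. Section
\ref{s:sw}, which is not needed for that proof, recovers the formulae of
\cite{LNNdual} for the Seiberg--Witten invariants.

\section{Preliminaries}\label{s:prel}

\subsection{The graph and its lattices.}
Throughout, $\Gamma$ is a negative definite plumbing tree with all genera zero,
$\calv$ is its vertex set, and $\delta_v$ is the valency of $v$. The lattice
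$L=\Z\langle E_v\rangle_{v\in\calv}$ carries the intersection form. For $u\neq v$
the number $(E_u,E_v)$ is $1$ if $u$ and $v$ are adjacent, and $0$ otherwise. The
dual lattice $L'\subset L\otimes\Q$ has the basis $\{E_v^*\}_v$, where
$(E_v^*,E_v)=-1$ and $(E_v^*,E_u)=0$ for $u\neq v$. The class of $x\in L'$ in
$H=L'/L$ is $[x]$. For $J\subset\calv$ put $E_J=\sum_{v\in J}E_v$ and
$L_J=\Z\langle E_v\rangle_{v\in J}$, and let $E=E_\calv$.

Coordinates $x_v$ always refer to the basis $\{E_v\}_v$, and
$x|_\cali=\pi_\cali(x)=(x_v)_{v\in\cali}$. We write $x\leq y$ if $x_v\leq y_v$ for
all $v$, and $x\prec y$ if $x_v<y_v$ for all $v$. The representative $r_h$ of
$h\in H$ is determined by $0\leq r_h\prec E$.

We need two facts about real cycles $y,b,\eta\in L\otimes\R$:
\begin{gather}
y\leq b\ \text{ and }\ y_v=b_v\quad\Longrightarrow\quad (y,E_v)\leq(b,E_v);
\label{eq:mono}\\
\eta\not\leq0\quad\Longrightarrow\quad
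\eta_v>0\ \text{ and }\ (\eta,E_v)<0\ \text{ for some } v.\label{eq:max}
\end{gather}
The first holds because $(E_u,E_v)\geq0$ for $u\neq v$. For the second, write
$\eta=\eta^+-\eta^-$ with $\eta^\pm\geq0$ of disjoint supports. Then
$(\eta,\eta^+)\leq(\eta^+,\eta^+)<0$, so some $v$ in the support of $\eta^+$ works.

The Lipman cone is
$\calS'_\R=\{y\in L\otimes\R:(y,E_v)\leq0\text{ for all }v\}$, and
$\calS'=\calS'_\R\cap L'=\Z_{\geq0}\langle E_v^*\rangle_v$. It is standard that all
coordinates of each $E_v^*$ are positive. Hence
$\{y\in\calS':y\not\geq x\}$ is finite for every $x$, see \cite[\S2.1]{NJEMS}.

\subsection{The Riemann--Roch function.}
Define $Z_K\in L'$ by $(Z_K,E_v)=(E_v,E_v)+2$ for all $v$, and put
$\chi(y)=-(y,y-Z_K)/2$. Then
\begin{equation}\label{eq:chi}
\chi(Z_K-y)=\chi(y),\qquad \chi(y+s)-\chi(y)=\chi(s)-(y,s).
\end{equation}
As $\chi(E_v)=1$, it follows that
\begin{equation}\label{eq:step}
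\chi(y+E_v)-\chi(y)=1-(y,E_v),\qquad \chi(y-E_v)-\chi(y)=1+(y-Z_K,E_v).
\end{equation}

\subsection{The series and its counting functions.}
With $\bt^y=\prod_vt_v^{y_v}$, the {\em topological Poincar\'e series} is the
expansion at the origin
\[
Z(\bt)=\sum_{y\in L'}z(y)\bt^y=\prod_{v\in\calv}(1-\bt^{E_v^*})^{\delta_v-2}.
\]
Its support lies in $\calS'$. The terms with $[y]=h$ form $Z_h(\bt)$. For
$\emptyset\neq\cali\subset\calv$, setting $t_v=1$ in $Z_h(\bt)$ for all
$v\notin\cali$ gives $Z_h(\bt_\cali)$. The {\em counting function} and the
{\em modified counting function} are the finite sums
\[
Q_\cali(x)=\sum_{y\in x+L,\ y|_\cali\not\geq x|_\cali}z(y),\qquad
q_\cali(x)=\sum_{y\in x+L,\ y|_\cali\prec x|_\cali}z(y)\qquad(x\in L').
\]
Their restrictions to $r_h+L$ are denoted by $Q_{h,\cali}$ and $q_{h,\cali}$.
Inclusion--exclusion for the conditions $y_v<x_v$ $(v\in\cali)$ gives
\begin{equation}\label{eq:inex}
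q_\cali=\sum_{\emptyset\neq\calj\subset\cali}(-1)^{|\calj|+1}Q_\calj.
\end{equation}

\subsection{Periodic constants.}\label{ss:pc}
A function on a lattice is a {\em quasipolynomial} if it is polynomial on each
coset of some sublattice of finite index. Suppose that there are a point
$l'_*\in\pi_\cali(\calS'_\R)$ and a quasipolynomial $\mathfrak Q$ on $\Z^\cali$ with
\[
Q_{h,\cali}(r_h+l)=\mathfrak Q(l|_\cali)\quad\text{for all $l\in L$ such that }
(r_h+l)|_\cali\in l'_*+\pi_\cali(\calS'_\R).
\]
(It is enough to require this for $l|_\cali$ in a sublattice of finite index.) Then,
following \cite{LN,LNNdual}, the {\em periodic constant} is
$\mathrm{pc}^{\pi_\cali(\calS'_\R)}(Z_h(\bt_\cali))=\mathfrak Q(0)$. It does not
depend on any choice: along the multiples of a sufficiently divisible lattice vector
interior to the cone, two candidates for $\mathfrak Q$ become one--variable
polynomials which eventually agree. Using $q_{h,\cali}$ in place of $Q_{h,\cali}$
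one defines the {\em modified periodic constant}
$\mathrm{mpc}^{\pi_\cali(\calS'_\R)}(Z_h(\bt_\cali))$.

\section{Weighted cubes}\label{s:cubes}

\subsection{The coefficients of $Z(\bt)$.}
For $y\in L'$ and $J\subset\calv$, the {\em cube} $(y,J)$ is the set
$\{y+E_{J'}:J'\subset J\}$. Its {\em weight} $w(y,J)$ is the maximum of $\chi$ on
this set. For $T\subset\calv$ put
\[
c_T(y)=\sum_{J\subset T}(-1)^{|J|+1}w(y,J).
\]

\begin{lemma}[cf.\ {\cite[\S2.3]{NJEMS}}]\label{lem:coeff}
(a) If $(y,E_u)>0$ for some $u\in T$, then $c_T(y)=0$.

(b) $c_\calv(y)=z(y)$ for every $y\in L'$.
\end{lemma}

\begin{proof}
Write $y=\sum_vn_vE_v^*$, so that $n_v=-(y,E_v)\in\Z$. For $u\notin J$,
\eqref{eq:step} gives
\begin{equation}\label{eq:incr}
\chi(y+E_J+E_u)-\chi(y+E_J)=1+n_u-(E_J,E_u).
\end{equation}

(a) Here $n_u\leq-1$, so \eqref{eq:incr} is never positive. Thus
$w(y,J\cup u)=w(y,J)$ for all $J\not\ni u$, and the terms of $c_T(y)$ cancel in pairs.

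(b) For a non-empty subtree $T$, with valencies $\delta_{v,T}$, we show by induction
that $c_T(y)$ is the coefficient of $\prod_{v\in T}X_v^{n_v}$ in the power series
$f_T=\prod_{v\in T}(1-X_v)^{\delta_{v,T}-2}$. The case $T=\calv$ is the claim.

If $T=\{u\}$, both numbers equal $\max(0,1+n_u)$. Otherwise let $u$ be an
end--vertex of $T$, let $p$ be its neighbour in $T$, and put $T'=T\setminus u$. Then
$f_T=f_{T'}\cdot(1-X_p)/(1-X_u)$. If $n_u<0$, both numbers vanish, by (a). If
$n_u\geq0$, then \eqref{eq:incr} is non-negative for all $J\subset T'$, because
$(E_J,E_u)\leq1$. So $w(y,J\cup u)=w(y+E_u,J)$ for these $J$, and
\[
c_T(y)=c_{T'}(y)-c_{T'}(y+E_u).
\]
Adding $E_u$ to $y$ lowers $n_p$ by one and fixes the other $n_v$ with $v\in T'$. By
induction, the difference above is the required coefficient of $f_T$.
\end{proof}

\subsection{Cancellation in rectangles.}
For $a\leq b$ in $L'$ with $[a]=[b]$, consider the {\em rectangle}
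$R=R(a,b)=\{y\in a+L:a\leq y\leq b\}$ and the sum
\[
\eu(R)=\sum_{(y,J)\subset R}(-1)^{|J|+1}w(y,J).
\]
The reflection $y\mapsto Z_K-y$ sends cubes to cubes and preserves dimensions and
weights. Hence
\begin{equation}\label{eq:refl}
\eu(Z_K-R)=\eu(R).
\end{equation}

\begin{lemma}\label{lem:cancel}
Let $x\in R(a,b)$. Suppose that $\xi\in L\otimes\R$ satisfies $x\leq\xi\prec x+E$,
and that $(\xi-Z_K,E_v)\leq0$ for every $v$ with $x_v<b_v$. Then
$\eu(R(a,b))=\eu(R(a,x))$.
\end{lemma}

\begin{proof}
Assume $b\neq x$. Since $b-x\in L$, we have $b_v>\xi_v$ exactly when $b_v>x_v$. So
\eqref{eq:max}, applied to $b-\xi$, gives a vertex $v$ with $b_v>x_v$ and
$(b-\xi,E_v)<0$. By the hypothesis, $(b-Z_K,E_v)$ is a negative integer. Now
\eqref{eq:mono} and \eqref{eq:step} show that
\[
\chi(y-E_v)\leq\chi(y)\quad\text{for all $y\in R(a,b)$ with $y_v=b_v$.}
\]
The cubes of $R(a,b)$ which are not contained in $R(a,b-E_v)$ come in pairs $(y,J)$,
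$(y-E_v,J\cup v)$, where $y_v=b_v$ and $v\notin J$. The two cubes of a pair have
opposite signs, and by the last inequality they have equal weights. Therefore
$\eu(R(a,b))=\eu(R(a,b-E_v))$. The hypotheses still hold for $b-E_v$, and we repeat
the step until we reach $x$.
\end{proof}

\subsection{Large rectangles.}\label{ss:large}
Let $\calu\subset\calv$, and let $\Pi\subset L'$ be a coset of $L_\calu$. The form is
non-degenerate on $L_\calu$, so some $m\in L_\calu$ has $(m,E_v)<0$ for all
$v\in\calu$. Moving far in the directions $\pm m$, we find $x^+,x^-\in\Pi$ with
\[
(x^+-Z_K,E_v)\leq0\leq(x^-,E_v)\quad\text{for all }v\in\calu.
\]
Consider the rectangles $R(a,b)\subset\Pi$ containing both $x^+$ and $x^-$. By Lemma
\ref{lem:cancel} with $x=\xi=x^+$, the number $\eu(R(a,b))$ does not depend on $b$. By
\eqref{eq:refl} and the same lemma with $x=\xi=Z_K-x^-$, it does not depend on $a$.
So $\eu$ has one value on all sufficiently large rectangles of $\Pi$. We call this
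value $\eu(\Pi)$.

\section{Duality for the counting functions}\label{s:dual}

\subsection{The quasipolynomial.}
Fix $\emptyset\neq\cali\subset\calv$, put $\calu=\calv\setminus\cali$, and define
\[
F_\cali(x)=\eu(x+L)-\eu(x+L_\calu)\qquad(x\in L').
\]

\begin{proposition}\label{prop:F}
$F_\cali$ is a quasipolynomial on $L'$. It is invariant under translations by
$L_\calu$, and $F_\cali(Z_K-x)=F_\cali(x)$.
\end{proposition}

\begin{proof}
The invariance is clear, and the symmetry follows from \eqref{eq:refl}. Let $s\in L$
be orthogonal to $L_\calu$. By \eqref{eq:chi}, translation by $s$ increases the weight
of every cube of $x+L_\calu$ by the same number $\chi(s)-(x,s)$. In any rectangle
$R(a,b)$ the signs $(-1)^{|J|}$ of the cubes add up to
$\prod_v\big((b_v-a_v+1)-(b_v-a_v)\big)=1$. Hence
\begin{equation}\label{eq:quad}
F_\cali(x+m+s)=F_\cali(x)+\chi(s)-(x,s)\qquad\text{for all }m\in L_\calu.
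\end{equation}
This is a polynomial in $(m,s)$. Since the form is definite, the sum of $L_\calu$ and
its orthogonal complement in $L$ is direct and has finite index in $L'$.
\end{proof}

\subsection{Comparison with the counting function.}
We call $x\in L'$ {\em $\cali$--admissible} if there is a real cycle
$\xi\in Z_K+\calS'_\R$ such that $x_v\leq\xi_v<x_v+1$ for all $v\in\cali$.

\begin{proposition}\label{prop:QF}
If $x$ is $\cali$--admissible, then $Q_\cali(x)=F_\cali(x)$.
\end{proposition}

\begin{proof}
Both sides are invariant under $L_\calu$, so we may assume that $x\leq\xi\prec x+E$.
By definition, $Q_\cali(x)$ is the sum of $z(y)$ over the finite set
\[
Y=\{y\in\calS'\cap(x+L):y|_\cali\not\geq x|_\cali\}.
\]
Let $D=|H|\sum_vE_v^*\in L$, $a=x-nD$ and $b=x+nD$. Let $a'$ and $b'$ be obtained from
$a$ and $b$ by replacing their $\cali$--coordinates with those of $x$, so that
$R(a',b')=R(a,b)\cap(x+L_\calu)$. Choose the integer $n$ so large that
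\[
b\in\calS',\qquad a\leq y\prec b\ \text{ for all }y\in Y,\qquad
F_\cali(x)=\eu(R(a,b))-\eu(R(a',b')).
\]

Two applications of Lemma \ref{lem:cancel} give
\[
\eu(R(a',b'))=\eu(R(a',x))=\eu(R(a',b)).
\]
So $F_\cali(x)$ is the signed sum of the weights of those cubes $(y,J)\subset R(a,b)$
which are not contained in $R(a',b)$, that is, which have
$y|_\cali\not\geq x|_\cali$. Grouping these cubes according to $y$, we get
\[
F_\cali(x)=\sum_{y\in R(a,b),\ y|_\cali\not\geq x|_\cali}c_{T(y)}(y),
\qquad\text{where }T(y)=\{v:y_v<b_v\}.
\]
If $y\notin\calS'$, pick $u$ with $(y,E_u)>0$. As $(b,E_u)\leq0$, \eqref{eq:mono}
forces $u\in T(y)$, and the term vanishes by Lemma \ref{lem:coeff}(a). The remaining
$y$ are exactly the elements of $Y$. For them $T(y)=\calv$, and the term is $z(y)$ by
Lemma \ref{lem:coeff}(b).
\end{proof}

\subsection{The duality theorem.}

\begin{theorem}[{\cite[Theorem 4.4.1]{LNNdual}}]\label{th:main}
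For every $h\in H$ and every non-empty $\cali\subset\calv$, the periodic constants
below exist, and

\vspace{1mm}

(a) \ $\mathrm{mpc}^{\pi_\cali(\calS'_\R)}(Z_h(\bt_\cali))=q_{[Z_K]-h,\cali}(Z_K-r_h)$;

\vspace{1mm}

(b) \ $\mathrm{pc}^{\pi_\cali(\calS'_\R)}(Z_h(\bt_\cali))=Q_{[Z_K]-h,\cali}(Z_K-r_h)$.
\end{theorem}

\begin{proof}
(b) Let $l'_*$ be the projection of any element of $\calS'\cap(Z_K+\calS')$. Every
$x\in L'$ with $x|_\cali\in l'_*+\pi_\cali(\calS'_\R)$ is $\cali$--admissible. By
Propositions \ref{prop:F} and \ref{prop:QF}, we may therefore take
$\mathfrak Q(l|_\cali)=F_\cali(r_h+l)$ in \ref{ss:pc}. The cycle $Z_K-r_h$ is
$\cali$--admissible too, with $\xi=Z_K$. Hence
\[
\mathrm{pc}^{\pi_\cali(\calS'_\R)}(Z_h(\bt_\cali))
=F_\cali(r_h)=F_\cali(Z_K-r_h)=Q_\cali(Z_K-r_h).
\]

(a) Put $G_\cali=\sum_{\emptyset\neq\calj\subset\cali}(-1)^{|\calj|+1}F_\calj$. This
function has the three properties listed in Proposition \ref{prop:F}. An
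$\cali$--admissible cycle is $\calj$--admissible for each $\calj\subset\cali$, so
$q_\cali=G_\cali$ on such cycles by \eqref{eq:inex}. The argument of (b) now applies
to $q_\cali$ and $G_\cali$.
\end{proof}

\begin{remark}
The twisted duality of \cite[\S5]{CLMN} follows in the same way. For $l'_0\in\calS'$,
the counting function of $\bt^{l'_0}Z(\bt)$ is $x\mapsto Q_\cali(x-l'_0)$. So the
periodic constant of its reduced $h$--part is
$F_\cali(r_h-l'_0)=F_\cali(Z_K+l'_0-r_h)$. By Proposition \ref{prop:QF} with
$\xi=Z_K+l'_0$, this equals $Q_\cali(Z_K+l'_0-r_h)$.
\end{remark}

\begin{example}
We test the formulae on a graph from \cite[\S6.2]{LNNdual}. Take the chain with
decorations $-2,-1,-7,-3,-3,-7,-1,-2$, and attach a $(-3)$--vertex to each of the two
$(-1)$--vertices $v_1,v_2$. Let $\cali=\{v_1,v_2\}$. Here $|H|=3$ and
$Z_K|_\cali=(14,14)$. Both cycles $E^*_{v_i}$ lie in $L$, so $r_h|_\cali=0$ for all
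$h$. Moreover,
\[
\sum_hZ_h(\bt_\cali)=\sum_{i,j\in\Z_{\geq0}\setminus\{1\}}t_1^{11i+2j}\,t_2^{2i+11j}.
\]
There are $11$ pairs $(i,j)$ for which one of the two exponents is less than $14$. By
Theorem \ref{th:main}, the three periodic constants add up to $11$. Next,
$s=E^*_{v_1}+E^*_{v_2}$ has $s|_\cali=(78,78)$ and $\chi(s)=64$. So \eqref{eq:quad} and
Proposition \ref{prop:QF} predict $\sum_hQ_\cali(r_h+s)=11+3\cdot64=203$. Indeed, each
exponent is less than $78$ for $120$ pairs, both are for $37$ pairs, and
$2\cdot120-37=203$.
\end{example}

\section{Seiberg--Witten invariants and lattice points}\label{s:sw}

\subsection{The link with Seiberg--Witten theory.}
Let $\sigma_{can}$ be the canonical $spin^c$--structure of the plumbed $3$--manifold
$M$ of $\Gamma$, and let $*$ denote the action of $H$ on $\mathrm{Spin}^c(M)$. By
\cite[Theorem A]{NJEMS}, for all $x\in Z_K+\Z_{>0}\langle E_v^*\rangle_v$ one has
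\[
-Q_\calv(x)=\frsw_{-[x]*\sigma_{can}}(M)+\frac{(2x-Z_K)^2+|\calv|}{8}.
\]
The value of the right hand side at $x=r_h$ is the normalized invariant
$\frsw_h^{norm}(M)$. Thus $-\frsw_h^{norm}(M)$ is the periodic constant of $Z_h(\bt)$,
and Theorem \ref{th:main} gives
\begin{equation}\label{eq:sw}
-\frsw_h^{norm}(M)=Q_\calv(Z_K-r_h).
\end{equation}

\subsection{Reduction to the nodes and lattice point counting.}
Let $\caln=\{v:\delta_v\geq3\}$ and $\cale=\{v:\delta_v=1\}$, and assume that
$\caln\neq\emptyset$. For $k\in\Z_{\geq0}^\caln$ and $\mathbf x\in\Z_{>0}^\cale$ put
\[
y(k,\mathbf x)=\sum_{v\in\caln}k_vE_v^*-\sum_{e\in\cale}x_eE_e^*.
\]
Let $N_h(k)$ be the number of those $\mathbf x$ for which $[y(k,\mathbf x)]=h$ and
$y(k,\mathbf x)_v\geq0$ for at least one $v$ with $k_v>0$. This is a count of lattice
points in a union of simplices, namely in one of the polytopes of
\cite[\S6.2]{LNNdual}.

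\begin{corollary}[{\cite[\S4.4 and \S6.2]{LNNdual}}]
If $\caln\subset\cali\subset\calv$, then
\[
-\frsw_h^{norm}(M)=Q_{[Z_K]-h,\cali}(Z_K-r_h)
=\sum_{k\neq0}(-1)^{|\cale|-\sum_vk_v}\,N_h(k)\prod_{v\in\caln}\binom{\delta_v-2}{k_v}.
\]
\end{corollary}

\begin{proof}
If $[y]=h$, then $(Z_K-E-y)_v<(Z_K-r_h)_v$ is equivalent to $y_v\geq0$. So
$Q_\cali(Z_K-r_h)$ is the sum of the coefficients of those monomials $\bt^y$ of
$\bt^{Z_K-E}Z(\bt^{-1})$ which have $[y]=h$ and $y|_\cali\nprec0$. (After reduction to
$\bt_\cali$, these monomials form the `polynomial part' of \cite[\S5.3]{LNNdual}.)
Since $Z_K-E=\sum_v(\delta_v-2)E_v^*$,
\[
\bt^{Z_K-E}Z(\bt^{-1})=\prod_{v\in\caln}(\bt^{E_v^*}-1)^{\delta_v-2}\cdot
\prod_{e\in\cale}\ \sum_{x_e>0}\bt^{-x_eE_e^*}.
\]
The exponents here have the form $y=y(k,\mathbf x)$, and they are non-zero. As
$\sum_{v\in\caln}(\delta_v-2)=|\cale|-2$, the coefficient of $\bt^y$ is
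$(-1)^{|\cale|-\sum_vk_v}\prod_v\binom{\delta_v-2}{k_v}$.

Suppose that $y\nprec0$. We claim that some $v$ has $y_v\geq0$ and $(y,E_v)<0$. If
$y\not\leq0$, this is \eqref{eq:max}. If $y\leq0$, connectedness gives a vertex $v$
with $y_v=0$ adjacent to a vertex with negative coordinate, and this $v$ works. But
$(y,E_v)<0$ means that $v\in\caln$ and $k_v>0$.

So the conditions $y\nprec0$ and $y|_\cali\nprec0$ are both equivalent to the
inequality condition in the definition of $N_h(k)$, which fails for $k=0$. Now apply
\eqref{eq:sw}.
\end{proof}

\begin{thebibliography}{CLMN20}

\bibitem[CLMN20]{CLMN} Cogolludo-Agust\'in, J.I., L\'aszl\'o, T., Mart\'in-Morales, J.
and N\'emethi, A.: The delta invariant of curves on rational surfaces II: Poincar\'e
series and topological aspects, {\em arXiv:2003.07110} (2020).

\bibitem[LN14]{LN} L\'aszl\'o, T. and N\'emethi, A.: Ehrhart theory of polytopes and
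Seiberg--Witten invariants of plumbed 3--manifolds, {\em Geom. Topol.} {\bf 18} (2014),
717--778.

\bibitem[LN13]{LNRed} L\'aszl\'o, T. and N\'emethi, A.: Reduction theorem for lattice
cohomology, {\em arXiv:1302.4716} (2013).

\bibitem[LNN17]{LNN} L\'aszl\'o, T., Nagy, J. and N\'emethi, A.: Surgery formulae for
the Seiberg--Witten invariant of plumbed 3--manifolds, {\em arXiv:1702.06692} (2017).

\bibitem[LNN18]{LNNdual} L\'aszl\'o, T., Nagy, J. and N\'emethi, A.: Combinatorial
duality for Poincar\'e series, polytopes and invariants of plumbed 3--manifolds,
{\em arXiv:1805.03457} (2018).

\bibitem[LSz15]{LSz} L\'aszl\'o, T. and Szil\'agyi, Zs.: On Poincar\'e series
associated with links of normal surface singularities, {\em arXiv:1503.09012} (2015).

\bibitem[La72]{Lau} Laufer, H.B.: On rational singularities, {\em Amer. J. Math.}
{\bf 94} (1972), 597--608.

\bibitem[N08]{NLC} N\'emethi, A.: Lattice cohomology of normal surface singularities,
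{\em Publ. Res. Inst. Math. Sci.} {\bf 44} (2008), 507--543.

\bibitem[N11]{NJEMS} N\'emethi, A.: The Seiberg--Witten invariants of negative definite
plumbed 3--manifolds, {\em J. Eur. Math. Soc.} {\bf 13} (2011), 959--974.

\bibitem[SzV03]{SzV} Szenes, A. and Vergne, M.: Residue formulae for vector partitions
and Euler--Maclaurin sums, {\em Adv. in Appl. Math.} {\bf 30} (2003), 295--342.

\end{thebibliography}
\end{document}
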